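\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\cm{\operatorname{CM}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\RHom{\operatorname{RHom}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\ad{\operatorname{add}}
\def\mod{\operatorname{mod}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\O{\mathcal O}
\def\Db{\mathsf D^{b}}
\def\Dsg{\mathsf D_{\mathrm{sg}}}
\def\con{\Lambda_{\mathrm{con}}}
\def\lten{\otimes^{\mathbf L}}

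\begin{document}
\title{Finite syzygy type, rational singularities and Arf rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete Cohen-Macaulay local $\mathbb C$-algebra of dimension $d\ge 2$ whose sufficiently high syzygies have only finitely many indecomposable summands. We prove that a regular sequence cuts $R$ down first to a rational surface singularity and then to an Arf ring. This follows from a lower bound for the Rouquier dimension of the singularity category. The same bound shows that this dimension is at least $d-1$ for every isolated Cohen-Macaulay singularity that is not rational. We also classify the standard graded rings with the above finiteness property: they are the cones over the smooth varieties of minimal degree. For threefolds with a small resolution, we describe the syzygies of all maximal Cohen-Macaulay modules by means of the contraction algebra.
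\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a complete Cohen-Macaulay local ring, and write $\Omega^n\cm R$ for the category of $n$-th syzygies of maximal Cohen-Macaulay modules. We say that $R$ has \emph{finite syzygy type} if, for some $n\geq 0$, the modules in $\Omega^n\cm R$ have only finitely many indecomposable summands up to isomorphism.

In dimension one, Dao \cite{Dao} proved that reduced Arf rings have this property with $n=1$; see also \cite{IK}. He observed that they resemble rational surface singularities in this respect, and asked whether the two classes are directly related \cite[Question 4.8]{Dao}. The resemblance leads to the following problem.

\begin{ques}\label{mainques}
Which Cohen-Macaulay rings of higher dimension have finite syzygy type? What do they have to do with Arf rings and rational surface singularities?
\end{ques}

Over an algebraically closed residue field, a normal surface singularity has finite syzygy type exactly when it is rational; see \cite{Wu,IW}, \cite[Corollary 3.3]{DITV} and \cite[Theorem 1.1]{DKLO}. For Gorenstein rings the condition is the same as finite Cohen-Macaulay type, and one obtains the simple singularities \cite{LW}. For $n=0$, the standard graded rings were classified by Eisenbud and Herzog \cite{EHe}. In general, Dey, Kimura, Liu and Otake \cite{DKLO} showed that the singularity must be isolated, and Mifune \cite{Mi1} gave a sufficient condition. We know of no comparable structure theorem in the literature for non-Gorenstein local rings of dimension at least three.

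Throughout, $k$ is an uncountable algebraically closed field of characteristic zero, for example $\mathbb C$. A \emph{singularity} is a complete Noetherian local $k$-algebra with residue field $k$. Our first result says that every example of dimension at least two is a deformation of both kinds of rings in Dao's analogy.

\begin{theoremx}\label{thmA}
Let $R$ be a Cohen-Macaulay singularity of dimension $d\geq 2$ and finite syzygy type. Then $R$ is a rational singularity of minimal multiplicity, and there is a regular sequence $x_1,\dots,x_{d-1}$ such that:
\begin{enumerate}
\item $R/(x_1,\dots,x_{d-2})$ is a rational surface singularity;
\item $R/(x_1,\dots,x_{d-1})$ is a reduced Arf ring.
\end{enumerate}
\end{theoremx}

Finite syzygy type forces the singularity category $\Dsg(R)$ to have dimension zero in the sense of Rouquier \cite{Ro}. Theorem \ref{thmA} comes from the first case of the following result, which ties that dimension to the geometry of $R$.

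\begin{theoremx}\label{thmB}
Let $R$ be an isolated Cohen-Macaulay singularity of dimension $d$, and let $2\le m\le d$. If $\dim\Dsg(R)\leq m-2$, then a very general $m$-dimensional linear section of $R$ is a rational singularity. In particular, if $R$ is not rational, then $\dim \Dsg(R)\geq d-1$.
\end{theoremx}

Upper bounds for $\dim\Dsg(R)$ go back to \cite{BFK,DT}. Lower bounds are known for complete intersections in terms of the codimension \cite{BIKO}, and for the derived category in terms of the Krull dimension \cite{Ro,Mi2}. Theorem \ref{thmB} needs no Gorenstein hypothesis and no grading.

As in the work of Rouquier \cite{Ro} and Oppermann \cite{Op}, we obtain ghost maps from the parameters of a family of modules. Our family consists of arcs through an exceptional divisor of the linear section. The key point is that a pole of a canonical form along this divisor prevents the product of the ghost maps from factoring through a perfect complex (Lemma \ref{keylem}). A form of Teissier's Bertini theorem \cite{Te} carries this obstruction from the section back to $R$.

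For standard graded rings we can answer Question \ref{mainques} completely.

\begin{theoremx}\label{thmC}
Let $A$ be a standard graded Cohen-Macaulay $k$-algebra of dimension at least two, and let $R$ be its completion at the irrelevant ideal. The following are equivalent:
\begin{enumerate}
\item $R$ has finite syzygy type.
\item $R$ is an isolated singularity and $\dim\Dsg(R)\le 0$.
\item $A$ is the homogeneous coordinate ring of a projective space, a smooth quadric, the Veronese surface in $\mathbb P^5$, or a smooth rational normal scroll.
\end{enumerate}
\end{theoremx}

Thus there are non-Gorenstein examples in every dimension. By contrast, the list of Eisenbud and Herzog contains only two non-Gorenstein rings of dimension at least three.

Without a grading, the converse of Theorem \ref{thmA} fails for $d\geq 3$ (Example \ref{noconverse}), and we do not obtain a full classification. For $n=1$ we do have an exact criterion on a large class of threefolds. It involves the contraction algebra $\con$, a finite-dimensional algebra introduced in \cite{DW} and recalled in Setup \ref{setsmall}.

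\begin{theoremx}\label{thmD}
Let $R$ be an isolated Cohen-Macaulay singularity of dimension three admitting a small resolution with $r$ exceptional curves. Apart from $r+1$ of them, the indecomposable modules in $\Omega\cm R$ are in bijection with the indecomposable $\con$-modules. In particular, $\Omega\cm R$ has finite type if and only if $\con$ has finite representation type.
\end{theoremx}

For Gorenstein rings this is known from cluster tilting theory; see \cite{BIKR}.

Section \ref{prelim} sets up the tools involving derivations and duality. The four theorems are proved in Section \ref{mainproofs}. Section \ref{apps} gives numerical consequences, examples and open questions.

\section{Notations and preliminary results}\label{prelim}

Modules are finitely generated. For a local ring $(R,\m)$ we put $M^*=\Hom_R(M,R)$ and write $\omega_R$ for a canonical module. We denote by $\ad M$ the category of summands of finite sums of copies of $M$. A Cohen-Macaulay local ring of dimension $d$ has \emph{minimal multiplicity} if equality holds in Abhyankar's inequality $e(R)\geq \operatorname{edim}R-d+1$.

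The \emph{singularity category} $\Dsg(R)$ is the quotient of $\Db(\mod R)$ by the perfect complexes. Each of its objects is a shift of a module, and $M\cong(\Omega M)[1]$ in it. A morphism of $\Db(\mod R)$ vanishes in $\Dsg(R)$ if and only if it factors through a perfect complex.

Let $\langle G\rangle_n$ consist of the objects built from $G$ by finite sums, summands, shifts and at most $n-1$ cones. The inequality $\dim\Dsg(R)\leq n$ means that $\Dsg(R)=\langle G\rangle_{n+1}$ for some $G$. A morphism $f$ is \emph{$G$-ghost} if $\Hom(G[i],f)=0$ for all $i$. We use the ghost lemma \cite[Lemma 4.11]{Ro}: a composite of $n$ $G$-ghost morphisms whose source lies in $\langle G\rangle_n$ is zero.

An isolated singularity is the completion of a local ring of a variety \cite[Theorem 3.8]{Ar2}, so the usual theory of resolutions applies to it. Let $S$ be a normal isolated Cohen-Macaulay singularity and $\pi:Y\to\Spec S$ a resolution. By Kempf's criterion \cite[Theorem 5.10]{KM}, $S$ is rational if and only if $\pi_*\omega_Y=\omega_S$.

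We next attach extensions to derivations. Let $B$ be a commutative $R$-algebra and $\theta:R\to B$ a derivation, not necessarily $k$-linear. For a $B$-module $M$, let $M_\theta$ be $M\oplus M$ with the $R$-action
\[ r(v,v')=(rv,\;rv'+\theta(r)v). \]
We write $a_\theta(M)\in\Ext^1_R(M,M)$ for the class of $0\to M\to M_\theta\to M\to 0$.

For a derivation $\delta:R\to R$ this construction is exact and functorial. It therefore gives natural morphisms $a_\delta(X):X\to X[1]$ on $\Db(\mod R)$ and on $\Dsg(R)$, compatible with shifts up to sign.

\begin{setup}\label{setup}
Let $R=k[[y_1,\dots,y_N]]/I$ be an isolated Cohen-Macaulay singularity of dimension $d\geq2$, with $N=\operatorname{edim}R$. Let $k_0\subset k$ be a countable subfield containing the coefficients of a finite set of generators of $I$.
\end{setup}

A derivation $\delta$ of $k$ over $k_0$ acts on power series coefficient by coefficient, and it kills the chosen generators of $I$. So it induces a derivation of $R$, also denoted by $\delta$, which kills the $y_j$ and preserves $\m$. Since $k$ has characteristic zero, the values of $\delta$ can be prescribed arbitrarily on elements that are algebraically independent over $k_0$.

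\begin{lem}\label{ghost}
Assume Setup \ref{setup} and let $G$ be a module. After enlarging the countable field $k_0$, the morphism $a_\delta(X)$ is $G$-ghost for every $X\in \Dsg(R)$ and every derivation $\delta$ of $k$ over $k_0$.
\end{lem}

\begin{proof}
Enlarge $k_0$ to contain the coefficients of a presentation matrix of $G$. The componentwise action of $\delta$ on a free cover of $G$ then preserves the relations. It induces an additive map $\nabla:G\to G$ with $\nabla(rv)=r\nabla(v)+\delta(r)v$. The map $v\mapsto(v,\nabla v)$ splits $G_\delta\to G$, so $a_\delta(G)=0$. The claim follows by naturality.
\end{proof}

Fix $2\le m\le d$ and put $c=d-m$. Choose elements $b_{ij}\in k$, for $1\le i\le c$ and $1\le j\le N$, that are algebraically independent over $k_0$. Set
\[ x_i=\sum_j b_{ij}y_j,\qquad S=R/(x_1,\dots,x_c). \]
A statement holds for a \emph{very general $m$-dimensional linear section} if it holds for all such $S$ once the countable field $k_0$ is large enough. Part (2) of the next lemma is the version of Teissier's theorem that we need.

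\begin{lem}\label{bertini}
With this notation:
\begin{enumerate}
\item The sequence $x=x_1,\dots,x_c$ is regular, and $S$ is a normal isolated Cohen-Macaulay singularity.
\item Let $\gamma:R\to D=k[[t]]$ be a local $k$-algebra map with $\gamma(x)=0$ and $\gamma(\m)\ne0$. There are derivations $\eta_1,\dots,\eta_c:R\to D$ with $\eta_i(x_i)=1$ and $\eta_i(x_l)=0$ for $l\ne i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\partial_{ij}$ be a derivation of $k$ over $k_0$ that sends $b_{ij}$ to $1$ and kills the other $b$'s. Then $\partial_{ij}(x_i)=y_j$, and $\partial_{ij}(x_l)=0$ for $l\neq i$.

(1) Let $\p\neq\m$ be a prime containing $x$, and choose $j$ with $y_j\notin\p$. If $\sum r_lx_l\in\p^2R_\p$, then applying $\partial_{ij}$ gives $r_i\in\p R_\p$. Hence $x$ is part of a regular system of parameters of $R_\p$. The minimal primes of $(x)$ differ from $\m$ because $c<d$, so they have height $c$. Thus $x$ is a regular sequence and $S$ is regular on its punctured spectrum. Since $m\geq 2$, it is normal.

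(2) Write $\gamma(\m)D=t^\nu D$ and choose $j$ such that $\gamma(y_j)$ has order $\nu$. Let $\partial'_{ij}$ be the coefficientwise action of $\partial_{ij}$ on $D$. The derivation
\[ \gamma\partial_{ij}-\partial'_{ij}\gamma:R\to D \]
kills $k$. It maps $\m$ into $t^\nu D$, since $\partial_{ij}$ preserves $\m$ and $\partial_{ij}'$ preserves $t^\nu D$. We may therefore divide it by $\gamma(y_j)$, and the quotient is the required $\eta_i$.
\end{proof}

Let $w$ be a sequence of length $l$ that is regular on a ring $B$, and let $M$ be a $B$-module. The Koszul complex identifies $\Ext^l_B(B/(w),M)$ with $M/(w)M$. We write $[v/w]$ for the class corresponding to $v\in M$.

Our main technical tool is the following integrality statement.

\begin{lem}\label{keylem}
Assume Setup \ref{setup}. Let $\q$ be a prime of height $d-1$, let $D$ be the normalization of $R/\q$, and let $K$ be its fraction field. Let $w$ be a regular system of parameters of $R_\q$. Suppose that $z\in\Ext_R^{d-1}(D,D)$ vanishes in $\Dsg(R)$ and localizes to $\pm[1/w]\in\Ext^{d-1}_{R_\q}(K,K)$. Then, for every $s\in\omega_R$, the class $[s/w]$ lies in the image of
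\[ \Ext^{d-1}_R(D,\omega_R)\longrightarrow \Ext^{d-1}_{R_\q}(K,(\omega_R)_\q). \]
\end{lem}

\begin{proof}
Write $z$ as a composite $D\to F\to D[d-1]$ with $F$ perfect. The natural map $\RHom_R(D,R)\lten_R F\to\RHom_R(D,F)$ is an isomorphism. Hence $z$ is the image of some
\[ \tilde z\in H^{d-1}\big(\RHom_R(D,R)\lten_RD\big). \]
The module $D$ is Cohen-Macaulay of dimension one, so $\RHom_R(D,\omega_R)$ is concentrated in degree $d-1$. The map $s:R\to\omega_R$ therefore sends $\tilde z$ into
\[ H^{d-1}\big(\RHom_R(D,\omega_R)\lten_RD\big)=\Ext^{d-1}_R(D,\omega_R)\otimes_RD. \]
Using the $D$-module structure of $\Ext^{d-1}_R(D,\omega_R)$, we multiply out to get an element $z_s\in \Ext^{d-1}_R(D,\omega_R)$.

Now localize at $\q$. The ring $R_\q$ is regular with residue field $K$, and
\[ H^{d-1}\big(\RHom(K,R_\q)\lten K\big)=\Ext^{d-1}(K,R_\q)\otimes K\longrightarrow\Ext^{d-1}(K,K) \]
is an isomorphism. So $\tilde z$ localizes to $\pm[1/w]\otimes1$, and $z_s$ localizes to $\pm[s/w]$.
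\end{proof}

Finally we record the passage from surfaces to curves. Over $\mathbb C$ it follows from the description of general hyperplane sections by Behnke and Christophersen \cite{BC}. The short proof below works in every characteristic, and it answers the second part of \cite[Question 4.8]{Dao}.

\begin{prop}\label{arf}
Let $(S,\m)$ be a complete normal local domain of dimension two with a rational singularity and algebraically closed residue field. For general $x\in\m$, the ring $C=S/xS$ is reduced and Arf.
\end{prop}

\begin{proof}
We may assume that $S$ is singular. Let $Y$ be its minimal resolution. By \cite{Ar1,Li}, the exceptional curves $E_i$ are projective lines meeting transversally, and $\mathcal L=\m\O_Y$ is invertible with $H^0(\mathcal L)=\m$.

We have $H^1(\O_Y(-E_i))=0$, because $H^1(\O_Y)=0$ and $S\to H^0(\O_{E_i})$ is onto. Since $\mathcal L$ is globally generated and $H^2$ vanishes on $Y$, also $H^1(\mathcal L(-E_i))=0$. Thus $\m\to H^0(\mathcal L|_{E_i})$ is onto.

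It follows that a general $x$, viewed as a section of $\mathcal L$, has only simple zeros on each $E_i$ and no zero where two of them meet. Its zero scheme $\widetilde C$ is then regular and finite over $\Spec C$, and agrees with $\Spec C$ off the closed point. Hence $C$ is reduced, with normalization $\overline C=H^0(\O_{\widetilde C})$.

The sequence $0\to\O_Y\xrightarrow{x}\mathcal L\to\mathcal L|_{\widetilde C}\to0$ gives $\m_C=H^0(\mathcal L|_{\widetilde C})$. This is an ideal of the principal ideal ring $\overline C$. So $\m_C$ is stable and $\End_C(\m_C)=\overline C$ is regular. These two conditions imply that $C$ is Arf \cite[Corollary 2.9]{Dao}.
\end{proof}

\section{Proofs of main results}\label{mainproofs}

We begin with the lower bound.

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a module $G$ with $\Dsg(R)=\langle G\rangle_{m-1}$, and take $k_0$ as in Lemma \ref{ghost}. Let $S=R/(x)$ be a section as in Lemma \ref{bertini}, and suppose that $S$ is not rational.

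Let $\pi:Y\to\Spec S$ be a projective resolution that is an isomorphism over the punctured spectrum. By Kempf's criterion there is $s\in\omega_R$ whose image $\bar s\in\omega_S=\omega_R/(x)\omega_R$ has a pole along an exceptional prime divisor $E$. This divisor is a projective variety of dimension $m-1$ over $k$.

\smallskip\noindent\emph{Step 1: choice of an arc.}
Let $t$ be a uniformizer of $\O_{Y,E}$. Choose $u_1,\dots,u_{m-1}\in\O_{Y,E}$ whose residues form a transcendence basis of $k(E)$. For all closed points $P$ in a dense open subset of $E$, the following hold:
\begin{itemize}
\item $t,\,u_1-u_1(P),\dots,u_{m-1}-u_{m-1}(P)$ is a regular system of parameters of $\O_{Y,P}$;
\item near $P$ the exceptional locus is defined by $t$;
\item $\bar s=t^{-b}\sigma$, where $b\geq1$ and $\sigma$ generates $\omega_{Y,P}$.
\end{itemize}

Write each $u_i$ as a quotient of the images of two power series. Let $k_1$ be a countable field containing $k_0$, the $b_{ij}$, and the coefficients of these series. The image of our open set under $u=(u_1,\dots,u_{m-1})$ contains a dense open subset of $\mathbb A^{m-1}$. As $k$ is uncountable, we can choose $P$ so that the values $\lambda_i=u_i(P)$ are algebraically independent over $k_1$.

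Put $D=\O_{Y,P}/(u-\lambda)$. The prime $(u-\lambda)$ does not contain $t$, so it corresponds to a point of the punctured spectrum of $S$. This point is a prime $\q\supset(x)$ of $R$ of height $d-1$. The discrete valuation ring $D$ dominates the complete one-dimensional domain $R/\q$ and has the same fraction field $K$. Hence $D$ is the normalization of $R/\q$, and $D=k[[t]]$.

Let $\gamma:R\to D$ be the natural map. Since $D$ is finite over $S$, the scheme $\Gamma=\Spec D$ is closed in $Y$. Lifts of the $u_i-\lambda_i$, together with $x$, form a regular system of parameters $w$ of $R_\q$.

\smallskip\noindent\emph{Step 2: a class that vanishes in $\Dsg(R)$.}
Let $\delta_1,\dots,\delta_{m-1}$ be derivations of $k$ over $k_1$ with $\delta_i(\lambda_i)=1$ and $\delta_i(\lambda_j)=0$ for $j\neq i$. They kill $x$, so they act on $S$ and on its fraction field, where they kill $u$. Let $\eta_1,\dots,\eta_c$ be as in Lemma \ref{bertini}(2). Consider the Yoneda product
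\[ z=a_{\eta_c}(D)\cdots a_{\eta_1}(D)\cdot a_{\delta_{m-1}}(D)\cdots a_{\delta_1}(D)\in\Ext^{d-1}_R(D,D). \]
The $m-1$ factors $a_{\delta_i}(D)$ are $G$-ghost, and $D\in\langle G\rangle_{m-1}$. By the ghost lemma, $z$ vanishes in $\Dsg(R)$.

We now localize $z$. The algebra $\Ext_{R_\q}^*(K,K)$ is the exterior algebra on $\Hom_K(\q R_\q/\q^2R_\q,K)$. For a derivation $\theta:R\to D$, the class $a_\theta(D)$ localizes, up to sign, to the linear form induced by $\theta$. Moreover $a_{\delta_i}(D)=a_{\gamma\delta_i}(D)$. The matrix of values of the derivations $\gamma\delta_i$ and $\eta_i$ on $w=(u-\lambda,x)$ is
\[ \begin{pmatrix}-I_{m-1}&0\\ *&I_c\end{pmatrix}. \]
Therefore $z$ localizes to $\pm[1/w]$. By Lemma \ref{keylem}, the class $[s/w]$ comes from $\Ext^{d-1}_R(D,\omega_R)$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Change of rings and Grothendieck duality for $\pi$ give isomorphisms
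\[ \Ext^{d-1}_R(D,\omega_R)\cong\Ext^{m-1}_S(D,\omega_S)\cong\Ext^{m-1}_Y(\O_\Gamma,\omega_Y)=D\cdot[\sigma/(u-\lambda)]. \]
They are compatible with localization at $\q$, where $\pi$ is an isomorphism. After localization, $[s/w]$ corresponds to
\[ \pm[\bar s/(u-\lambda)]=\pm t^{-b}[\sigma/(u-\lambda)]. \]
This does not lie in $D\cdot[\sigma/(u-\lambda)]$, contradicting Step 2. So $S$ is rational. The last assertion of the theorem is the case $m=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Finite syzygy type implies that $R$ is an isolated singularity \cite[Theorem 1.1(1)]{DKLO}. If $\Omega^n\cm R\subset\ad G$, then $\Dsg(R)=\langle G\rangle_1$. Theorem \ref{thmB} with $m=d$ shows that $R$ is rational. With $m=2$ it gives (1), and Proposition \ref{arf} then gives (2).

The rational surface singularity $S=R/(x_1,\dots,x_{d-2})$ has minimal multiplicity \cite{Ar1}. The $x_i$ are independent modulo $\m^2$, so
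\[ e(R)\le e(S)=\operatorname{edim}S-1=\operatorname{edim}R-d+1. \qedhere \]
\end{proof}

The main work for Theorem \ref{thmC} is to show that scrolls have finite syzygy type. We use a tilting algebra and its derived quotient by an idempotent, in the spirit of Kalck and Yang \cite{KY}.

\begin{setup}\label{setscroll}
Let $\mathcal V=\O(a_1)\oplus\dots\oplus\O(a_{d-1})$ be a bundle on $\mathbb P^1$ with all $a_i\geq1$. Let $A=H^0(\mathbb P^1,\Sym\mathcal V)$, and let $R$ be its completion. Put $Y=\Spec_{\mathbb P^1}\Sym\mathcal V$, with zero section $C$. Let $\mathcal P=\O_Y\oplus\O_Y(-1)$, pulled back from $\mathbb P^1$, and set $\Lambda=\End_Y(\mathcal P)\otimes_AR$. Let $\epsilon\in\Lambda$ be the idempotent of the summand $\O_Y$.
\end{setup}

The bundle $\mathcal P$ generates the derived category of $Y$, because $Y\to\mathbb P^1$ is affine. It has no higher self-extensions, because $H^1(\mathbb P^1,(\Sym\mathcal V)(-1))=0$. So it is a tilting bundle on a smooth variety, and $\Lambda$ has finite global dimension, say $g$.

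We work with right $\Lambda$-modules. We have $\epsilon\Lambda\epsilon=R$, and we denote the $R$-module $(1-\epsilon)\Lambda\epsilon$ by $B$. The image of $H^0(\O_Y(1))\otimes H^0(\O_Y(-1))\to A$ is the irrelevant ideal. Hence $\bar\Lambda=\Lambda/\Lambda\epsilon\Lambda$ equals $k$. As a $\Lambda$-module, $\bar\Lambda$ corresponds to $\O_C(-1)$.

Let $\mathcal N$ be the category of complexes $Z\in\mathsf D^-(\mod\Lambda)$ such that $Z\epsilon$ is acyclic. Their homology modules are finite sums of copies of $\bar\Lambda$. Put
\[ h_j(Z)=H_j(Z\lten_\Lambda\bar\Lambda). \]
We call the natural map $H_j(Z)\to h_j(Z)$ the \emph{Hurewicz map}. For $Z\in\mathcal N$ it is bijective in the lowest degree in which $Z$ has homology, and $h_j(Z)=0$ below that degree.

For a $\Lambda$-module $X$, let $\widehat X\in\mathcal N$ be the cone of $X\epsilon\lten_R\epsilon\Lambda\to X$. Then
\[ h_j(\widehat X)=\Tor_j^\Lambda(X,\bar\Lambda),\qquad \Hom(\widehat X,Z[j])=\Hom(X,Z[j])\quad\text{for }Z\in\mathcal N. \]
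Let $\Pi=\widehat X$ for $X=(1-\epsilon)\Lambda$. Thus $h_*(\Pi)$ is $k$ in degree zero, $H_0(\Pi)=\bar\Lambda$, and $\Hom(\Pi[j],Z)=H_j(Z)$ for $Z\in\mathcal N$.

Suppose that $Z\in\mathcal N$, that $h_*(Z)$ is finite-dimensional, and that all Hurewicz maps of $Z$ are onto. Lifting a basis of $h_*(Z)$ gives a morphism
\[ \bigoplus_j\Pi[j]\otimes_k h_j(Z)\longrightarrow Z \]
that is bijective on $h_*$. Its cone is an object of $\mathcal N$ with $h_*=0$, so this morphism is an isomorphism.

\begin{lem}\label{linear}
Assume Setup \ref{setscroll}. Then $h_j(\bar\Lambda)=0$ for $j>d$, and all Hurewicz maps of $\tau_{\geq1}\Pi$ are onto.
\end{lem}

\begin{proof}
The objects and maps involved are completions of graded ones, for the grading of $\Sym\mathcal V$. We call the resulting degree the \emph{weight}. The Koszul resolution of $\O_C$ shows that $h_j(\bar\Lambda)$ is dual to
\[ \Ext^j_Y(\O_C(-1),\O_C(-1))=\bigoplus_l H^{j-l}\big(\mathbb P^1,\textstyle\bigwedge^l\mathcal V^\vee\big). \]
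For $j\geq1$ only $l=j-1$ contributes. So for $j\geq 1$ the space $h_j(\bar\Lambda)$ has weight $j-1$, and it vanishes for $j>d$.

Put $Z=\tau_{\geq1}\Pi$. The triangle $Z\to\Pi\to\bar\Lambda$ shows that $h_j(Z)=h_{j+1}(\bar\Lambda)$ for $j\geq1$. This space has weight $j$.

We prove by induction on $j$ that $H_j(Z)$ has weight $j$ and maps onto $h_j(Z)$. By the induction hypothesis, $\tau_{<j}Z$ is an iterated extension of copies of $\bar\Lambda[i]$ of weight $i$, with $i<j$. Hence $h_l(\tau_{<j}Z)$ has weight $l-1$ for $l\geq j$. Since $h_j(\tau_{\geq j}Z)=H_j(Z)$, there is an exact sequence
\[ h_{j+1}(\tau_{<j}Z)\to H_j(Z)\to h_j(Z)\to h_j(\tau_{<j}Z). \]
The first and third terms have weight $j$, while the last has weight $j-1$. Both claims follow.
\end{proof}

\begin{thm}\label{scroll}
Assume Setup \ref{setscroll}. For every $R$-module $M$,
\[ \Omega^{2g+d-1}M\in\ad\Big(R\oplus B\oplus\bigoplus_{i=g}^{g+d-2}\Omega^iB\Big). \]
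\end{thm}

\begin{proof}
Let $X=M\otimes_R\epsilon\Lambda$, so that $X\epsilon=M$. Put $Z=\widehat X$ and $Z_n=\tau_{\geq n}Z$. Then $Z_0=Z$, and $h_j(Z)=0$ for $j>g$.

We claim that $H_j(Z_n)\to h_j(Z_n)$ is onto for all $j>g$ and all $n\geq 0$. This is clear for $n=0$. To pass from $n$ to $n+1$ we may assume $j\geq n+1$. Write $H_n(Z)=\bar\Lambda^b$, and choose a morphism $\Pi[n]^b\to Z_n$ that is bijective on $H_n$. It induces a morphism between the truncation triangles
\[ (\tau_{\geq1}\Pi)[n]^b\to\Pi[n]^b\to\bar\Lambda[n]^b\qquad\text{and}\qquad Z_{n+1}\to Z_n\to\bar\Lambda[n]^b. \]
Consider the exact sequence
\[ h_{j+1}(\bar\Lambda[n]^b)\to h_j(Z_{n+1})\to h_j(Z_n). \]
The first map factors through $h_j((\tau_{\geq1}\Pi)[n]^b)$. By Lemma \ref{linear}, its image lies in the image of the Hurewicz map of $Z_{n+1}$. Also $H_j(Z_{n+1})=H_j(Z_n)$ maps onto $h_j(Z_n)$ by induction. This proves the claim.

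In particular, all Hurewicz maps of $Z_{g+1}$ are onto. By Lemma \ref{linear}, $h_l(\tau_{\le g}Z)=0$ for $l>g+d$. It follows that $h_j(Z_{g+1})=0$ for $j\geq g+d$. We conclude that
\[ Z_{g+1}\cong\bigoplus_{j=g+1}^{g+d-1}\Pi[j]^{b_j} \]
for some integers $b_j$.

For $W\in\mathsf D^-(\mod\Lambda)$ with a projective resolution $Q$, put
\[ c_n(W)=\operatorname{coker}(Q_{n+1}\to Q_n)\,\epsilon. \]
By Schanuel's lemma, this $R$-module is well defined up to summands in $\ad(R\oplus B)$. From the definitions of $Z$ and $\Pi$ as cones we get
\[ c_n(Z)=\Omega^{n-1}M\quad(n>g),\qquad c_n(\Pi[j])=\Omega^{n-j-1}B\quad(n>j). \]
The complex $\tau_{\leq g}Z$ has projective dimension at most $2g$, so $c_n(Z)=c_n(Z_{g+1})$ for $n>2g$. Taking $n=2g+d$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We saw that (1) implies (2) in the proof of Theorem \ref{thmA}. That proof also shows that (2) implies minimal multiplicity. So if (2) holds, then $A$ is a normal domain and $\operatorname{Proj}A$ is a smooth nondegenerate variety whose degree is its codimension plus one. By the theorem of Del Pezzo and Bertini \cite{EHa}, these are exactly the varieties in (3).

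Now assume (3). Regular rings, cones over smooth quadrics and the cone over the Veronese surface have finite Cohen-Macaulay type; see \cite{AR,LW}. The scrolls are covered by Theorem \ref{scroll}.
\end{proof}

We turn to threefolds. The argument extends the description of syzygies over rational surface singularities in \cite{Wu,IW}.

\begin{setup}\label{setsmall}
Let $R$ be an isolated Cohen-Macaulay singularity of dimension three, with punctured spectrum $U$. Let $\pi:Y\to\Spec R$ be projective, with $Y$ regular and $\pi$ an isomorphism over $U$. Assume that the closed fibre $C$ is a curve with components $C_1,\dots,C_r$.
\end{setup}

Since $H^1(Y,\O_Y)$ embeds in $H^1(U,\O_U)=0$, we have $\mathbf R\pi_*\O_Y=R$. We use the following results of Van den Bergh \cite[Sections 3.4 and 3.5]{VdB}.
\begin{itemize}
\item Each $C_i$ is a projective line. A line bundle of non-negative degree on every $C_i$ is globally generated.
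\item There is a globally generated tilting bundle $\mathcal P=\O_Y\oplus\mathcal M_1\oplus\dots\oplus\mathcal M_r$ with pairwise non-isomorphic indecomposable summands.
\item The simple modules over $\Lambda=\End_Y(\mathcal P)$ at $\O_Y$ and at $\mathcal M_i$ correspond to $\O_C$ and to $\Sigma_i=\O_{C_i}(-1)[1]$.
\end{itemize}
Put $T=H^0(Y,\mathcal P)$. As $\pi$ is small, $\Lambda=\End_R(T)$, and as $Y$ is regular, $\Lambda$ has finite global dimension. The \emph{contraction algebra} $\con$ is the quotient of $\Lambda$ by the maps that factor through free modules. It is finite-dimensional and has $r$ simple modules.

Reflexive $R$-modules are locally free on $U$. For $M$ reflexive and $M'$ maximal Cohen-Macaulay, we will use the standard formula
\[ \Ext^1_R(M,M')=H^1(U,\mathcal Hom(M,M'))=H^2_\m(\Hom_R(M,M')). \]

\begin{lem}\label{rigid}
Assume Setup \ref{setsmall}.
\begin{enumerate}
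\item The modules $T$ and $\Lambda$ are maximal Cohen-Macaulay, and $\Ext^1_R(T,T)=\Ext^2_R(T,R)=0$.
\item If $K\in\cm R$ satisfies $\Ext^1_R(T,K)=\Ext^1_R(K,R)=0$, then $K\in\ad T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normal bundle of $C_i$ has Euler characteristic $-K_Y\cdot C_i$. If this were positive, $C_i$ would move \cite[II.1.14]{Ko}, which is impossible. So $\omega_Y$ is globally generated.

Let $\mathcal E$ be a vector bundle with $H^1(\mathcal E)=H^1(\mathcal E^\vee)=0$. Since $H^2$ vanishes on $Y$, we get $H^1(\mathcal E^\vee\otimes\omega_Y)=0$. By duality $H^2_C(\mathcal E)=0$, and therefore $H^1(U,\mathcal E)=0$.

Taking $\mathcal E=\mathcal P$ and $\mathcal E=\mathcal End(\mathcal P)$ gives all the assertions except the last. For that one, let $\mathcal K$ be the kernel of the surjection $\O_Y^n\to\mathcal P$ given by generators of $T$. Then $H^1(\mathcal K)=0$. Also $H^1(\mathcal K^\vee)=0$, since $\mathcal K^\vee$ is globally generated. Hence
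\[ \Ext^2_R(T,R)=\Ext^1_R(\Omega T,R)=H^1(U,\mathcal K^\vee)=0. \]

(2) The $\Lambda$-module $Z=\Hom_R(T,K)$ has depth three and is locally projective on $U$. Dualizing a projective resolution of $\Hom_\Lambda(Z,\Lambda)$ gives a complex $0\to Z\to Q^0\to Q^1\to Q^2$ with projective $Q^i$. It is exact on $U$, hence exact by the acyclicity lemma. So $Z$ is a third syzygy.

By Serre duality on $Y$, we have $\Ext^j_\Lambda(\Sigma,\Sigma_i)=0$ for every simple module $\Sigma$, every $j>3$ and $1\le i\le r$. Thus $\Sigma_i$ has injective dimension at most three, and $\Ext^j_\Lambda(Z,\Sigma_i)=0$ for $j\geq1$. In positive degrees, the minimal projective resolution of $Z$ therefore involves only $\Hom_R(T,R)$.

This yields an exact sequence $0\to K'\to T'\to K\to0$ with $T'\in\ad T$ and $K'$ of finite projective dimension over $R$. Being maximal Cohen-Macaulay, $K'$ is free. The sequence splits because $\Ext^1_R(K,R)=0$.
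\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\mathcal X$ be the category of reflexive modules $L$ with $\Ext^1_R(L,R)=\Ext^2_R(L,R)=0$. We first check that $(-)^*$ is a duality between $\mathcal X$ and $\Omega\cm R$.

If $L\in\mathcal X$, then dualizing a free resolution shows that $L^*$ is a fourth syzygy, so $L^*\in\Omega\cm R$. Conversely, let $0\to M\to F_0\to M_0\to0$ be exact with $F_0$ free and $M_0\in\cm R$. Dualize a free cover of $M^*$ to get $0\to M\to F\to M_1\to0$. The map $M\to F_0$ factors through $F$, so the pushout gives an exact sequence $0\to F\to F_0\oplus M_1\to M_0\to0$. Hence $M_1\in\cm R$, and
\[ \Ext^1_R(M^*,R)=H^2_\m(M)=0,\qquad \Ext^2_R(M^*,R)=\Ext^1_R(M_1^*,R)=H^2_\m(M_1)=0. \]

Now let $L\in\mathcal X$. Take an exact sequence
\[ 0\to T_1\xrightarrow{f}T_0\to L\to0 \]
in which $T_0\to L$ is a minimal right $\ad T$-approximation. The kernel $T_1$ is maximal Cohen-Macaulay. By Lemma \ref{rigid}(1), it satisfies $\Ext^1_R(T,T_1)=\Ext^1_R(T_1,R)=0$. So $T_1\in\ad T$ by Lemma \ref{rigid}(2).

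Apply $\Hom_R(T,-)$ to $f$ and reduce modulo the maps that factor through free modules. This defines a functor $\Psi$ from $\mathcal X$ to the homotopy category of two-term complexes of projective $\con$-modules. It has three properties.

\emph{It is dense.} Given $f:T_1\to T_0$ in $\ad T$, let $f':T_1\to F$ be dual to a free cover of $T_1^*$. Let $L$ be the cokernel of the injection $(f,f'):T_1\to T_0\oplus F$. Then $L$ is locally free on $U$ and has depth at least two, so it is reflexive. Lemma \ref{rigid}(1) shows that $L\in\mathcal X$ and that $\Psi(L)$ is the complex given by $f$.

\emph{It is full.} A morphism $\Psi(L)\to\Psi(L')$ lifts to a square of maps in $\ad T$ that commutes up to a map factoring through a free module. Since $\Ext^1_R(L,R)=0$, every map from $T_1$ to a free module extends to $T_0$. So we can correct the lift in degree zero to make the square commute.

\emph{It kills only free modules.} The map $f$ is radical, so $\Psi(L)=0$ forces $T_0$ and $T_1$ to be free. The sequence then splits, and $L$ is free.

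Both categories are Krull-Schmidt. Hence $\Psi$ gives a bijection from the indecomposables of $\mathcal X$ other than $R$ to the indecomposable two-term complexes. The latter are the minimal presentations of the indecomposable $\con$-modules, together with the $r$ shifted indecomposable projectives.
\end{proof}

\section{Further consequences, examples and questions}\label{apps}

Theorem \ref{thmB} gives lower bounds for $\dim\Dsg(R)$ that can be read off from elementary invariants. The count in the next proof is that of Huneke and Watanabe \cite{HW}.

\begin{cor}\label{mult}
Let $R$ be an isolated Cohen-Macaulay singularity of dimension $d$, and put $h=\operatorname{edim}R-d$. If $\dim\Dsg(R)\leq n$ with $0\le n\leq d-2$, then
\[ e(R)\leq\binom{h+n+1}{n+1}. \]
If $R$ is the completion of a standard graded ring of Castelnuovo-Mumford regularity $\rho\geq2$, and $d\geq 2$, then $\dim\Dsg(R)\geq\min\{d,\rho\}-1$.
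\end{cor}

\begin{proof}
Let $S$ be a very general section of dimension $m=n+2$, and let $J$ be a minimal reduction of $\m_S$. Since $S$ is rational, the Brian\c con-Skoda theorem of Lipman and Teissier \cite{LT} gives $\m_S^m\subset J$. The ring $S/J$ has embedding dimension $h$ and length at least $e(R)$. Counting monomials of degree less than $m$ gives the first bound.

In the graded case we may take $S/J$ to be a quotient by linear forms, and then its top degree is $\rho$. So $\dim\Dsg(R)\le m-2$ with $2\le m\le d$ forces $\rho<m$. Apply this with $m=\min\{d,\rho\}$.
\end{proof}

The dimension of $\cm R$, in the sense of \cite[Definition 3.3]{DT}, is at most one for reduced complete Arf rings and for rational surface singularities \cite{Dao,DT}. We obtain a bound in the other direction.

\begin{cor}
If $R$ is an isolated Cohen-Macaulay singularity of dimension $d\geq2$ that is not rational, then $\dim\cm R\geq d-1$.
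\end{cor}

\begin{proof}
If $\cm R$ is built from $G$ using syzygies, sums, summands and at most $n$ extensions, then $\Dsg(R)=\langle G\rangle_{n+1}$. Now apply Theorem \ref{thmB}.
\end{proof}

\begin{ex}
The $2\times2$ minors of a generic $2\times n$ matrix define a smooth scroll. The resulting singularity has dimension $n+1$ and finite syzygy type, although it has infinite Cohen-Macaulay type for $n\geq3$ \cite{AR}. On the other hand, let $d\geq3$ and $l\geq2$. By Theorem \ref{thmC}, the $l$-th Veronese subring of $k[[y_1,\dots,y_d]]$ has finite syzygy type only for $(d,l)=(3,2)$.
\end{ex}

\begin{ex}
Take $d=3$ in Setup \ref{setscroll}. Then $Y$ gives a small resolution with one exceptional curve, and $\con=k$. By Theorem \ref{thmD}, $\Omega\cm R$ has exactly three indecomposable modules, whatever the values of $a_1$ and $a_2$.
\end{ex}

\begin{ex}\label{noconverse}
The hypersurface $k[[x,y,z,w]]/(xy-z^4-w^4)$ has a section of type $A_3$, so it satisfies the conclusions of Theorem \ref{thmA}. It is Gorenstein and not simple, so it does not have finite syzygy type. The hypothesis $d\geq 2$ in Theorem \ref{thmA} is also needed: $k[[t^3,t^5]]$ has finite Cohen-Macaulay type but is not Arf \cite[Example 4.4]{Dao}.
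\end{ex}

The proof of Theorem \ref{thmB} uses only arcs. This suggests a possible complete answer to Question \ref{mainques}.

\begin{ques}
Let $R$ be an isolated Cohen-Macaulay singularity of dimension at least two. Suppose that the normalizations of the rings $R/\q$ of dimension one lie in $\langle G\rangle_1\subset\Dsg(R)$ for a single module $G$. Must $R$ have finite syzygy type?
\end{ques}

Finally, our use of derivations of the ground field depends on characteristic zero.

\begin{ques}
Does Theorem \ref{thmA} hold over algebraically closed fields of positive characteristic, with ``pseudo-rational'' in place of ``rational''?
\end{ques}

\end{document}
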